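\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem,fullpage}
\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{lemma}[Theorem]{Lemma}
\newtheorem{proposition}[Theorem]{Proposition}
\newtheorem{corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\CC}{\mathfrak{C}}
\newcommand{\pasts}{X^{-\N}}

\begin{document}

\title{Splittings and embeddings for the automorphism groups of the Higman--Thompson groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The inert automorphisms of the two-sided full shift on $n$ letters form a subgroup $\KK_n$ of the outer automorphism group of the Higman--Thompson group $G_{n,r}$. Olukoya lifted an infinite index subgroup of $\KK_n$ to $\Aut(G_{n,r})$, and so embedded the automorphism group of every full shift in $\Aut(G_{n,r})$ and $\Out(G_{n,r})$.

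We determine how far this lift can be taken. A subgroup of $\Out(G_{n,r})$ containing a finite index subgroup of $\KK_n$ lifts to $\Aut(G_{n,r})$ if and only if $r=n-1$ and it has a finite orbit on prime cyclic words. In particular $\Aut(G_{n,r})$ never splits over $G_{n,r}$, even virtually.

We also enlarge the embedded groups. The stabiliser in $\Aut(V)$ of any finite non-empty set of prime cyclic words embeds in every $\Aut(G_{n,r})$ and every $\Out(G_{n,r})$. These stabilisers include maximal subgroups of $\Aut(V)$.
\end{abstract}

\section{Introduction}

Let $1\le r\le n-1$. By \cite{BCMNO} there is a short exact sequence
\begin{equation}\label{eq:ext}
1\longrightarrow G_{n,r}\longrightarrow \Aut(G_{n,r})\longrightarrow \OO_{n,r}\longrightarrow 1,
\end{equation}
where $\OO_{n,r}\cong\Out(G_{n,r})$ is a subgroup of a group $\OO_n=\OO_{n,n-1}$ of transducers. The article \cite{BBCO} identifies $\Aut(X_n^{\Z},\sigma_n)/\langle\sigma_n\rangle$ with a subgroup $\LL_n$ of $\OO_n$. It also shows that $\OO_n$ acts faithfully on prime words up to rotation, which we call \emph{circles}.

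Olukoya \cite{Ol} realises the inert automorphisms of the shift as a subgroup $\KK_n\le\LL_n$ which lies in every $\OO_{n,r}$. Theorem~1.2 of that article states that $\Aut(X_m^{\Z},\sigma_m)$ embeds in $\Aut(G_{n,r})$ and in $\Out(G_{n,r})$ for all $m\ge2$. The proof has two halves. First, a subgroup $\mathcal D_n$, of infinite index in $\KK_n$, \emph{lifts}: the sequence \eqref{eq:ext} splits over it. Second, marker constructions embed $\Aut(X_m^{\Z},\sigma_m)$ in $\mathcal D_n$. We strengthen both halves.

Our main result solves the lifting problem for all groups which virtually contain the inert group.

\begin{Theorem}\label{thm:lift}
Let $H\le\OO_{n,r}$ contain a finite index subgroup of $\KK_n$. Then $H$ lifts to $\Aut(G_{n,r})$ if and only if $r=n-1$ and $H$ has a finite orbit on circles.
\end{Theorem}

\begin{corollary}\label{cor:lift}
Let $1\le r\le n-1$.
\begin{enumerate}[label=\alph*.]
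\item If $r=n-1$, then the whole of $\LL_n$ lifts to $\Aut(G_{n,r})$.
\item If $r<n-1$, then no finite index subgroup of $\KK_n$ lifts to $\Aut(G_{n,r})$.
\item No finite index subgroup of $\Out(G_{n,r})$ lifts to $\Aut(G_{n,r})$. In particular, $\Aut(V)$ does not split over Thompson's group $V=G_{2,1}$.
\end{enumerate}
\end{corollary}

Thus for $r<n-1$ the passage to an infinite index subgroup in \cite{Ol} cannot be avoided, while for $r=n-1$ a much larger group lifts.

For a finite non-empty set $F$ of circles, write $\OO_n(F)$ for its setwise stabiliser in $\OO_n$. When $n=2$, write $\Aut(V)_F$ for the preimage of $\OO_2(F)$ in $\Aut(V)$.

\begin{Theorem}\label{thm:embed}
Let $F$ be a finite non-empty set of circles on two letters. Then $\Aut(V)_F\cong V\rtimes\OO_2(F)$. For all $1\le r\le n-1$, this group embeds in $\Aut(G_{n,r})$ with image meeting $G_{n,r}$ trivially, and so it also embeds in $\Out(G_{n,r})$. If $|F|=1$, it is a maximal subgroup of $\Aut(V)$.
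\end{Theorem}

When $F$ consists of the two circles of length one, $\OO_2(F)$ contains $\LL_2$. The group $\LL_2$ contains every $\Aut(X_m^{\Z},\sigma_m)$, by the construction of Kim and Roush \cite{KR} (see \cite[Section 5]{Ol}). Hence Theorem~\ref{thm:embed} contains \cite[Theorem 1.2]{Ol}. We do not decide whether the whole of $\Out(V)$ embeds abstractly in $\Aut(G_{n,r})$, or in $\Out(G_{n,r})$ for $n>2$. Compare \cite[Question 3.7]{BC}, which asks whether the mapping class groups of non-trivial irreducible shifts of finite type all embed in one another.

The substance of the article is the ``only if'' part of Theorem~\ref{thm:lift}. A lift makes $H$ act on one-sided sequences. We show that any such action equivariantly supplies each one-sided sequence with a past, and that essentially only finitely many pasts occur. These pasts are eventually periodic, which gives the finite orbit, and counting them gives $r=n-1$.

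Several ingredients have precedents. Marker automorphisms go back to \cite{Hedlund,BLR}. The lift of $\mathcal D_n$ in \cite{Ol} already uses a constant past. We impose long conditions by commutators, as in Barrington's theorem \cite{Barrington}. Lemma~\ref{lem:sparse} is a separation argument in the spirit of \cite{BST}, and recovering points from stabilisers is a theme of \cite{MatteBon}. Letting a group act on finite blocks which stand for eventually constant sequences is the method by which Salo \cite{Salo} embeds $V$ in the mapping class group of a shift of finite type.

The article is organised as follows. Section~\ref{sec:prelim} collects background. In Section~\ref{sec:stab} we lift the groups $\OO_n(F)$. Section~\ref{sec:markers} studies marker automorphisms under an arbitrary splitting. In Section~\ref{sec:past} we construct the past and prove Theorem~\ref{thm:lift}. Section~\ref{sec:embed} proves Theorem~\ref{thm:embed}.

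\section{Preliminaries}\label{sec:prelim}

Maps act on the left throughout.

\subsection{Words and Cantor space}

Write $X=X_n=\{0,\dots,n-1\}$. A \emph{ray} is a sequence $\dot a x_1x_2\dots$ with a \emph{root} $\dot a\in\{\dot1,\dots,\dot r\}$ and with $x_i\in X$. The rays form the Cantor space $\CC_{n,r}$, on which $G_{n,r}$ acts by prefix replacements. The rays with a given prefix form a \emph{cone}. The possible sizes of a partition of $\CC_{n,r}$ into cones are the integers $m\ge r$ with $m\equiv r \pmod{n-1}$.

A \emph{past} is a left-infinite word, that is, an element of $\pasts$. For a set $W$ of pasts and a word $d$ we write $Wd=\{\pi d\mid \pi\in W\}$. A \emph{line} is an element of $X^{\Z}$ taken up to shift, and circles are identified with periodic lines. A past is \emph{periodic} if it has the form $\cdots www$, and \emph{eventually periodic} if it is a periodic past followed by a finite word. In either case it determines a circle. A past which is eventually periodic but not periodic is uniquely of the form $\pi^*av$, where $\pi^*$ is periodic, $a$ is one of the $n-1$ letters for which $\pi^*a$ is not periodic, and $v$ is a word.

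\subsection{Transducers}

A transducer is \emph{strongly synchronizing} if every sufficiently long word forces the state reached after reading it. The forced states form its \emph{core}. We write $\lambda(z,p)$ for the output of the word $z$ from the state $p$. A core transducer also has a well-defined output $\lambda(\pi)$ on a past $\pi$, and on a line. We use the following facts.

\begin{enumerate}[label=\textbf{T\arabic*}]
\item\label{T1} \cite{BCMNO} The group $\Aut(G_{n,r})$ is identified with the normaliser $\BB_{n,r}$ of $G_{n,r}$ in the homeomorphism group of $\CC_{n,r}$. This consists of the homeomorphisms $f$ such that $f$ and $f^{-1}$ are induced by strongly synchronizing transducers. Thus $f(wz)=w'\lambda(z,p)$ for every long prefix $w$, where $w'$ depends only on $w$, and $p$ is the core state forced by $w$. Taking cores gives the quotient map in \eqref{eq:ext}. Core states induce injective maps with clopen image.

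\item\label{T2} \cite{BBCO} The group $\OO_n$ acts on lines, and acts faithfully on circles. Reading with $h\in\OO_n$ and then with $h^{-1}$ reproduces the input with a bounded, locally determined delay. So outputs can be \emph{decoded}: there is a constant $c$ such that, if a word $w$ occurs in $hy$, then the part of $y$ which produces this occurrence, and its alignment with $w$, depend only on $w$, apart from at most $c$ letters at either end.

\item\label{T3} \cite{Ol} The inert subgroup of $\Aut(X^{\Z},\sigma_n)$ has torsion-free quotient, and maps isomorphically onto $\KK_n$. We use this to let $\KK_n$ act on $X^{\Z}$. The action is given by the transducer together with an \emph{annotation}, which specifies where the output of each letter is written.

\item\label{T4} (\cite{BK}; see \cite[Section 5]{Ol}.) Given two circles of length $l$, some element of $\KK_n$ fixes all shorter circles and induces their transposition on the circles of length $l$.
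\end{enumerate}

\subsection{Marker automorphisms}

A \emph{marker set} is a set $D$ of words of equal length which agree outside a fixed interval, the \emph{middle}, with the following property: for any two occurrences of words of $D$ in a sequence, the middle of each is disjoint from the other. A permutation of $D$ acts on $X^{\Z}$ by being applied to all occurrences at once. This neither creates nor destroys occurrences. By \ref{T3} we obtain a subgroup $\Alt(D)\le\KK_n$.

Call $H\le\OO_{n,r}$ \emph{rich} if, for some $m_0\ge5$, it contains every subgroup of $\KK_n$ isomorphic to an alternating group of degree at least $m_0$. A normal subgroup of finite index contains all sufficiently large simple subgroups. So the groups in Theorem~\ref{thm:lift} are rich, and this is the only property of them that we use.

\section{Stabilisers of circles}\label{sec:stab}

\begin{proposition}\label{prop:natural}
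For every finite non-empty set $F$ of circles, $\OO_n(F)$ lifts to $\BB_{n,n-1}$.
\end{proposition}

\begin{proof}
Let $f$ be the sum of the lengths of the circles in $F$. The group $\OO_n(F)$ acts on the set of non-periodic lines whose left tail is periodic with circle in $F$. Each such line is uniquely of the form $\pi^*az$, where $\pi^*$ is one of $f$ periodic pasts, $\pi^*a$ is not periodic, and $z\in X^{\N}$. Partition $\CC_{n,n-1}$ into $f(n-1)$ cones indexed by the pairs $(\pi^*,a)$. This identifies our set of lines with $\CC_{n,n-1}$.

Let $h\in\OO_n(F)$. The past $\lambda(\pi^*)$ is periodic and the line $h(\pi^*az)$ is not, so the output leaves the periodic pattern after finitely many letters of $z$ have been read. By compactness the number of letters needed is bounded. From then on the output is just that of the core transducer $h$. The same holds for $h^{-1}$. By \ref{T1}, $h$ acts as an element of $\BB_{n,n-1}$ with core $h$.
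\end{proof}

\begin{lemma}\label{lem:2trans}
The group $\OO_n$ acts $2$-transitively on circles.
\end{lemma}

\begin{proof}
For $l\ge2$, consider the words lying between consecutive zeros of a ray, and interchange the empty word with $1^{l-1}$ wherever either occurs in such a gap. This defines a strongly synchronizing involution of $\CC_{n,1}$. Its core fixes the circle $1$ and sends the circle $0$ to the circle $01^{l-1}$. Together with \ref{T4}, this shows that the stabiliser of the circle $1$ is transitive on the remaining circles. By \ref{T4} the circle $1$ is not fixed by $\OO_n$.
\end{proof}

\section{Marker automorphisms under a splitting}\label{sec:markers}

In this section and the next, $H\le\OO_{n,r}$ is rich and $h\mapsto\hat h$ is a homomorphism $H\to\BB_{n,r}$ which splits \eqref{eq:ext} over $H$.

\subsection{Placed rays}

A \emph{placed ray} is a ray whose root has been assigned a position in $\Z$. We regard it as a bi-infinite sequence by writing a new symbol $\square$ to the left of the root. Let $g\in H\cap\KK_n$. By \ref{T1} and \ref{T3}, the annotation of $g$ tells us how to place $\hat gx$ so that, far to the right, it agrees with the image of $x$ under the block code $g$. This defines an action of $H\cap\KK_n$ on placed rays. Indeed, such a placement is unique when $x$ is not eventually periodic, and these rays are dense.

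On placed rays, $\hat g$ is a sliding block code. We say that $g$ has \emph{radius at most $R$} if this code needs only the $R$ symbols on either side of a position, and agrees with a block code for $g$ on windows consisting of letters of $X$. In that case $\hat g$ moves the root by at most $R$. Radius is subadditive under composition.

\begin{lemma}\label{lem:sparse}
There is a constant $c_0$, depending only on $n$ and $r$, with the following property. Let $D_i$, $i\in I$, be pairwise disjoint marker sets of size at least $m_0$. Suppose that their words have a common length at most $R$ and are not powers of $0$. Suppose also that the groups $S_i=\Alt(D_i)$ commute, and that their elements have radius at most $R$. Let $x=u0^\infty$ be a placed ray, where $u$ has at most $3R$ letters after the root. Then all but at most $c_0R^3$ of the groups $S_i$ fix $x$.
\end{lemma}

\begin{proof}
We may assume that no $S_i$ fixes $x$. We omit hats.

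We first find $I'\subseteq I$ with $|I'|\ge|I|/2$, and elements $s_i\in S_i$, such that the placed rays $x_B=(\prod_{i\in B}s_i)x$, for $B\subseteq I'$, are distinct. Go through $I$ in some order. Call $i$ \emph{new} if some $s_i\in S_i$ moves $x$ out of its orbit under the groups with earlier new indices. Subsets of the new indices give distinct rays, as one sees by considering the last index at which two subsets differ. Let $O$ be the orbit of $x$ under all the groups with new indices. The product of the remaining $S_i$ preserves $O$ and commutes with a transitive group on $O$. So the stabiliser of $x$ in this product is a normal subgroup. It contains no simple factor, and is therefore trivial. Thus either the new indices, or the remaining indices with any non-trivial $s_i$, will serve as $I'$.

The placed rays which are eventually $0$ form a tree of degree at most $nr+1$: the parent of a ray is obtained by deleting its root and replacing its first letter by $\dot1$. If $x_B$ contains no word of $D_i$, then $x_B$ and $s_ix_B$ agree at all positions more than $R$ to the right of the root of $x_B$. They are then at distance at most $5R$ in the tree.

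Let $k<|I'|$, and let $A$ be a random $k$-element subset of $I'$. Call an edge $\{B,B\cup\{i\}\}$ of the cube of subsets of $A$, with $i\notin B$, \emph{bad} if $x_B$ contains a word of $D_i$. At most $(2k+3)R$ positions of $x_B$ lie after the root and not after the last non-zero letter. Hence $x_B$ contains words from at most that many of the $D_i$. We may therefore fix $A$ so that the proportion of bad edges is at most
\[
\epsilon=\frac{(2k+3)R}{|I'|-k}.
\]

Choose a vertex $z$ of the tree such that each component of its complement contains at most half of the $2^k$ vertices $x_B$, $B\subseteq A$. Let $B,B'$ be independent uniform subsets of $A$, and join them by the path in the cube which corrects the coordinates in order. With probability at least $1/2$, the geodesic from $x_B$ to $x_{B'}$ contains $z$. In that case the path either uses a bad edge, or has a vertex whose image is within $5R$ of $z$. Each of its $k+1$ vertices is uniformly distributed, and so is each edge given its direction. Hence
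\[
\tfrac12\le \tfrac12 k\epsilon+(k+1)2^{-k}(nr+2)^{5R}.
\]
Take $k$ to be a constant multiple of $R$ for which the last term is at most $1/4$. Either $|I'|\le k$, or $\epsilon\ge1/(2k)$. In both cases $|I'|=O(R^3)$.
\end{proof}

\subsection{Tokens}

Fix an even integer $\mu\ge m_0$. Fix $\kappa\ge6$ such that every element of $\Alt(2\mu)$ is a product of at most $\kappa/6$ conjugates of any given non-trivial element, and put $M=\kappa^3+1$.

The words $0^a1w1$, for $w\in X^{a-1}$, have length $\ell=2a+1$, and two occurrences of such words never overlap. We call them \emph{tokens}, and fix $a$ so that there are at least $\mu+3M+3$ of them. An \emph{alphabet} is a choice of distinct tokens consisting of a set $Q$ of $\mu$ \emph{states}, a \emph{blank} $b$, and $M$ tokens of each of three \emph{colours}, indexed by $\Z/3\Z$. A \emph{track} is a sequence $t=(t_k)_{k\in\Z}$ in which $t_k$ is a token of colour $k$. We write $t_{[k,j]}=t_k\cdots t_j$.

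A \emph{window} is a pair $(s,v)$ which either lies in $X^\ell\times X^\ell$ or equals $(\varepsilon,b)$, where $\varepsilon$ is the empty word. An integer $j$ is \emph{admissible} for the window if no token of colour $j$ occurs in $sv$. As $sv$ contains at most two tokens, some residue class modulo $3$ is admissible. For $k\le j$ with $j$ admissible, put
\[
A[k,j]=\{q\,t_{[k,j]}\mid q\in Q\},\qquad
C_{s,v}[k,j]=\{s\,v\,q\,t_{[k,j]},\ \ s\,q\,t_{[k-1,j]}\mid q\in Q\}.
\]
The middle of a word of $A[k,j]$ is its state. The middle of a word of $C_{s,v}[k,j]$ consists of the $2\ell$ letters following $s$. One may think of $q$ as a head which moves left, erasing $v$ and laying down the track behind it.

\begin{lemma}\label{lem:overlap}
Fix an alphabet and a window. Take two occurrences of words from sets $A[k,j]$ or $C_{s,v}[k,j]$, for any tracks, any $k$ and any admissible $j$. If the displayed states $q$ are at different positions, then the occurrences can overlap only in the last token of the left one and the prefix $s$ of the right one.
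\end{lemma}

\begin{proof}
A track contains no states, so the left word ends before the state of the right word begins. By admissibility its last token does not lie inside $sv$. So the overlap has length less than $\ell$, and it is empty if the right word begins with a token.
\end{proof}

The two forms of word in $C_{s,v}[k,j]$ are distinguished by the colour following the state. It follows that $A[k,j]$ and $C_{s,v}[k,j]$ are marker sets. It also follows that, for a fixed window and fixed $k$, $j$ and $t_{k-1}$, different words $t_{[k,j]}$ give disjoint sets $C_{s,v}[k,j]$ whose groups commute. We write $\theta_{k,j}\in\Alt(A[k,j])$ for the element induced by $\theta\in\Alt(Q)$. Note that
\begin{equation}\label{eq:AinC}
\Alt(A[k-1,j])\le \Alt(C_{\varepsilon,b}[k,j]).
\end{equation}

\begin{lemma}\label{lem:lengthen}
Let $k\le j\le j'$, with $j$ and $j'$ admissible for $(s,v)$. Every element of $\Alt(C_{s,v}[k,j'])$ is a product of at most $\kappa$ elements of $\Alt(C_{s,v}[k,j])\cup\Alt(A[k,j'])$.
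\end{lemma}

\begin{proof}
Write $\xi\mapsto\xi'$ for the natural isomorphism $\Alt(C_{s,v}[k,j])\to\Alt(C_{s,v}[k,j'])$. By Lemma~\ref{lem:overlap}, all the groups concerned act independently at different occurrences. In particular $\zeta\xi'\zeta^{-1}=(\zeta\xi\zeta^{-1})'$.

Let $\theta\in\Alt(Q)$ be non-trivial. Let $\tilde\theta\in \Alt(C_{s,v}[k,j])$ act as $\theta$ on the words $s\,v\,q\,t_{[k,j]}$ and fix the other words. Then $\theta_{k,j'}$ is the product of $\tilde\theta'$ and an element which acts only at states not preceded by $sv$. The latter element commutes with both alternating groups. So $[\theta_{k,j'},\xi]=[\tilde\theta,\xi]'$, and this is non-trivial for a suitable $\xi$. Each of its conjugates is a product of six elements of the required kind.
\end{proof}

\subsection{Charts}

For a placed ray $x$, let $\bar x\in X^{\Z}$ be obtained by replacing the root, and everything to its left, by zeros. Call $g\in H\cap\KK_n$ \emph{exact at $x$} if $\hat gx$ has the same root as $x$, in the same position, and $\overline{\hat gx}=g\bar x$. If $g$ is exact at $x$ and $g'$ is exact at $\hat gx$, then $g'g$ is exact at $x$.

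\begin{Definition}
A \emph{chart} consists of an alphabet, a periodic track $t$, an integer $N\ge1$, and a prefix $u$ with at least $\ell$ letters after the root, such that:
\begin{enumerate}[label=\alph*.]
\item no word $t_{[k,k+N]}$ occurs in $u$;
\item the groups $\Alt(A[k,j])$ with $j\ge k+N+1$, and the groups $\Alt(C_{s,v}[k,j])$ with $s,v\in X^\ell$ and admissible $j\ge k+N+2$, are exact at every placed ray with prefix $u$.
\end{enumerate}
\end{Definition}

\begin{proposition}\label{prop:charts}
Every ray begins with the prefix of some chart.
\end{proposition}

\begin{proof}
Let $R_m\ge1$ be the least common bound for the radii of the elements of the finitely many groups $\Alt(C_{s,v}[k,j])$ with $j-k\le m$, over all alphabets, tracks and windows. By Lemma~\ref{lem:lengthen} and \eqref{eq:AinC}, we have $R_m\le\kappa R_{m-1}$ for $m\ge3$. Let $N$ be a large multiple of $3$, and put $R=R_2\kappa^N$ and $P=3R$. Call $\Alt(C_{s,v}[k,j])$ \emph{short} if $N\le j-k\le N+2$. For short groups, both the radii and the lengths of the marker words are at most $R$.

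Place the given ray with its root at $0$. Let $u_0$ and $u$ be its prefixes ending at positions $P$ and $P+5\ell$. Each of the positions $P$ and $P+4\ell$ is covered by at most one token of $u$. Choose an alphabet which omits these tokens. From now on in this proof, ``token'' means a token of this alphabet.

Choose a track of period $N+6$ uniformly at random. For a given window, given $k$ and $j$, and given $t_{k-1}$, there are more than $M^N$ choices of $t_{[k,j]}$ for a short group. By Lemma~\ref{lem:sparse}, at most $c_0R^3$ of them give a group which moves $u_00^\infty$. Likewise $O(R)$ words of length $(N+1)\ell$ occur in $u$. There are $O(N)$ conditions to consider, and $NR^3=o(M^N)$ because $M>\kappa^3$. So for large $N$ there is a track for which condition (a) holds and every short group fixes $u_00^\infty$.

Let $\mathcal Y$ be the set of placed rays, rooted at $0$, which begin with $u_0$ and in which no token covers position $P$. For $x\in\mathcal Y$, any occurrence of a word $q\,t_{[k,k+N]}$ in $\bar x$ lies to the right of $P$, by (a). Let $g$ belong to a short group. Then $g$ does not change $\bar x$ at positions up to $2R$. Neither does $\hat g$ change $x$ there, since it fixes $u_00^\infty$. At positions beyond $R$, the sequences $\hat gx$ and $g\bar x$ agree. So every short group is exact at every point of $\mathcal Y$.

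The short groups with window $(\varepsilon,b)$ only exchange strings of tokens, so they preserve $\mathcal Y$. The group they generate is therefore exact on $\mathcal Y$. By \eqref{eq:AinC}, Lemma~\ref{lem:lengthen} and induction on $j-k$, this group contains $\Alt(A[k,j])$ whenever $j\ge k+N+1$.

Finally let $s,v\in X^\ell$, and let $j'\ge k+N+2$ be admissible. Choose $j\equiv j'\pmod 3$ with $N\le j-k\le N+2$. Let $\mathcal Y'$ consist of those $x\in\mathcal Y$ for which every word of $C_{s,v}[k,j]$ in $\bar x$ starts after position $P+\ell$. The groups $\Alt(C_{s,v}[k,j])$ and $\Alt(A[k,j'])$ are exact on $\mathcal Y'$. They preserve $\mathcal Y'$, because they preserve the positions of these words. By Lemma~\ref{lem:lengthen}, $\Alt(C_{s,v}[k,j'])$ is exact on $\mathcal Y'$. Every ray rooted at $0$ with prefix $u$ lies in $\mathcal Y'$, since in such a ray each word $q\,t_{[k,j]}$ lies to the right of $P+4\ell$.
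\end{proof}

\section{The past of a ray}\label{sec:past}

\subsection{Full sets}

Fix a chart. Let $W$ be a clopen set of pasts, determined by the last $L$ letters. For $j-k\ge L$ and $\theta\in\Alt(Q)$, let $\theta^W_{k,j}$ apply $\theta$ to every state which is preceded by an element of $W$ and followed by $t_{[k,j]}$. We call such a state a \emph{site}. A site never lies among the $L$ letters preceding another state. So $\theta\mapsto\theta^W_{k,j}$ is a homomorphism into $\KK_n$, and hence into $H$.

\begin{Definition}
Let $d$ be a word and $k\in\Z$. The set $W$ is \emph{full at $(d,k)$} if, for infinitely many $j$, we have
\begin{equation}\label{eq:full}
\widehat{\theta^W_{k,j}}\,\bigl(u\,d\,q\,t_{[k,\infty)}\bigr)=u\,d\,\theta(q)\,t_{[k,\infty)}
\qquad(\theta\in\Alt(Q),\ q\in Q)
\end{equation}
as placed rays with a common root position.
\end{Definition}

\begin{lemma}\label{lem:full}
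Let $s$ be the last $\ell$ letters of $ud$.
\begin{enumerate}[label=\alph*.]
\item If $W$ is full at $(d,k)$, then \eqref{eq:full} holds for all large $j$.
\item The sets full at $(d,k)$ are non-empty, and are closed under finite intersections.
\item The set $\pasts s$ is full at $(d,k)$.
\item Let $W\subseteq\pasts s$ and $v\in X^\ell$. Then $W$ is full at $(d,k-1)$ if and only if $Wv$ is full at $(dv,k)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $j'\ge j$ we have $[\theta^W_{k,j},\phi_{k,j'}]=[\theta,\phi]^W_{k,j'}$. For large $j'$, exactness shows that the lift of $\phi_{k,j'}$ changes only the displayed state of the rays in \eqref{eq:full}. As $\Alt(Q)$ is perfect, (a) follows. Similarly (b) follows from $[\theta^W_{k,j},\phi^{W'}_{k,j}]=[\theta,\phi]^{W\cap W'}_{k,j}$, and from the fact that $\theta^\emptyset_{k,j}$ is trivial.

For (c), take any $v\in X^\ell$ and a large admissible $j$. Then $\theta^{\pasts s}_{k,j}\in\Alt(C_{s,v}[k+1,j])$, and this group is exact.

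For (d), let $j$ be large and admissible. Let $\eta$ be the involution interchanging $s\,v\,q\,t_{[k,j]}$ and $s\,q\,t_{[k-1,j]}$ for every $q$. It lies in $\Alt(C_{s,v}[k,j])$ because $\mu$ is even. We have $\eta\,\theta^W_{k-1,j}\,\eta=\theta^{Wv}_{k,j}$. By exactness, $\hat\eta$ interchanges $u\,d\,v\,q\,t_{[k,\infty)}$ and $u\,d\,q\,t_{[k-1,\infty)}$.
\end{proof}

Let $\Pi$ be the intersection of all sets which are full at $(\varepsilon,0)$. By compactness it is a non-empty closed set of pasts. Parts (b)--(d) of the lemma have two consequences.

\begin{enumerate}[label=\textbf{F\arabic*}]
\item\label{F1} If $|d|=k\ell$, then $Wd$ is full at $(d,k)$ for every sufficiently small $W$ which is full at $(\varepsilon,0)$. Every set which is full at $(d,k)$ contains $\Pi d$.
\item\label{F2} For any $d$ and $k$, there is a suffix $w$ of $u$ with $|w|\le\ell$ such that $\pasts wd$ is full at $(d,k)$.
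\end{enumerate}

In \ref{F1}, ``sufficiently small'' means contained in $\pasts s$, where $s$ is the last $\ell$ letters of $u$.

\subsection{Equivariance}

\begin{proposition}\label{prop:equiv}
Take two charts, with prefixes $u_1,u_2$ and associated sets $\Pi_1,\Pi_2$. Let $h\in H$ have output function $\lambda$. Suppose that $d$ forces the state $p$ of $h$, and that $\hat h(u_1dz)=u_2d'\lambda(z,p)$ for all $z$. Then $\Pi_2d'=\lambda(\Pi_1d)$.
\end{proposition}

\begin{proof}
It suffices to prove that $\Pi_2d'\subseteq\lambda(\Pi_1d)$. Indeed, choose $z$ so that $z'=\lambda(z,p)$ is not eventually periodic. This inclusion, for $h$ and for $h^{-1}$, shows that $\Pi_2d'z'$ and $\lambda(\Pi_1d)z'$ are the same set of lines, and such a line determines the past preceding $z'$. We may also replace $d$ by any extension, since this appends the same word to both sides. Write $Q,t$ for the states and track of the first chart, and $Q',t'$ for those of the second.

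The idea is to transport, by $h$, an element which tests a condition on the past in the first chart. We then use the transported element to conjugate one full set of the second chart to another.

\smallskip
\emph{Step 1: choices.} By \ref{T2}, consider the decoding of a stretch of $h(t)$, followed by a state in $Q'$, a stretch of $t'$, and a string of zeros. It consists of factors of the three periodic lines $t$, $h^{-1}(t')$ and $h^{-1}(\cdots000\cdots)$, separated by two junction words of bounded length. Only polynomially many words of each length are factors of such concatenations. Choose a word $\delta$ which is not one of them. Extend $d$ so that it ends in $\delta0^{c'}$, where $c'$ is much larger than $\ell$ and the decoding and synchronizing constants of $h$, and so that $|d|=k\ell$ for some $k$.

Let $W$ be a sufficiently small set, full at $(\varepsilon,0)$ in the first chart. By compactness it is enough to prove that $\Pi_2d'\subseteq\lambda(Wd)$.

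Choose distinct $q_1,q_2\in Q$ and $\theta\in\Alt(Q)$ with $\theta(q_1)=q_2$. Put $g=\theta^{Wd}_{k,j}$, where $j$ is large compared with all the data so far. By \ref{F1}, and because $g$ has finite radius, there is $J>j$ such that
\begin{equation}\label{eq:g}
\hat g(u_1\,d\,q_1\,t_{[k,J]}\,z)=u_1\,d\,q_2\,t_{[k,J]}\,z
\end{equation}
whenever $g$ has no site to the right of $q_1$.

Let $t_{[k,k_0]}$ be a shortest initial stretch which forces a state $p_0$ of $h$, and put $m_i=\lambda(q_it_{[k,k_0]},p)$ for $i=1,2$. Let $e$ be a prefix of $\lambda(t_{[k_0+1,\infty)},p_0)$, so long that every infinite word beginning with $e$ is the output from $p_0$ of a word beginning with $t_{[k_0+1,J+c']}$. Arrange also that $|d'm_2e|=k'\ell$ for some $k'$. By \ref{F2} there is a set $Z=\pasts wd'$, with $|w|\le \ell$, such that $U=Zm_1e$ is full at $(d'm_1e,k')$ in the second chart.

For $\xi\in Z$, any line containing $\xi m_ie$ decodes as $\xi^\flat q_it_{[k,J]}\cdots$. Here the past $\xi^\flat$ satisfies $\lambda(\xi^\flat)=\xi$, is independent of $i$, and depends continuously on $\xi$. In particular no past ends both in $d'm_1e$ and in $d'm_2e$. Define the clopen sets
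\[
Z_W=\{\xi\in Z\mid \xi^\flat\in Wd\},\qquad U'=(Z\setminus Z_W)m_1e\ \cup\ Z_Wm_2e .
\]

\smallskip
\emph{Step 2: an identity in $H$.} Put $\gamma=hgh^{-1}$. We claim that, for all large $j'$ and all $\beta\in\Alt(Q')$,
\begin{equation}\label{eq:conj}
\gamma\,\beta^{U}_{k',j'}\,\gamma^{-1}=\beta^{U'}_{k',j'} .
\end{equation}
Consider an occurrence of $\xi\,m_ie\,q'\,t'_{[k',j']}$ in a line $hy$, where $\xi\in Z$ and $q'\in Q'$. The corresponding state $q_i$ of $y$ is a site of $g$ precisely when $\xi\in Z_W$.

No other site of $g$ affects the word $wd'm_ie\,q'\,t'_{[k',j']}$ or the condition $\xi\in Z_W$. A site to the left of $q_i$ is at least $(j-k)\ell$ letters away from $q_i$, which is too far. A site to the right of $q_i$ lies beyond $t_{[k,j]}$ and is preceded by $\delta0^{c'}$. By the choice of $\delta$, it lies beyond the part of $y$ which produces $t'_{[k',j']}$.

Changing $q'$ alters $y$ only in the first junction word, which lies after $t_{[k,J]}$. For large $j'$, no site of $g$ inspects this junction, whichever $q'$ is chosen. Thus $\gamma$ commutes with changing $q'$, and it carries the occurrences of $U\,q'\,t'_{[k',j']}$ bijectively to the occurrences of $U'\,q'\,t'_{[k',j']}$. Hence the two sides of \eqref{eq:conj} act identically on lines, and they are equal by \ref{T2}.

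\smallskip
\emph{Step 3: the set $U'$ is full.} Fix a large $j'$. For a much larger $J'$, consider the rays
\[
x_i(q')=u_2\,d'm_ie\,q'\,t'_{[k',J']}\,0^\infty\qquad(i=1,2,\ q'\in Q').
\]
We have $\hat h^{-1}x_i(q')=u_1dq_it_{[k,J]}z$ with $z$ independent of $i$. By the choice of $\delta$, there is no site of $g$ to the right of $q_i$. So \eqref{eq:g} gives $\hat\gamma x_1(q')=x_2(q')$.

Since $U$ is full, the lift of $\beta^U_{k',j'}$ sends $x_1(q')$ to $x_1(\beta q')$. By \eqref{eq:conj}, the lift of $\beta^{U'}_{k',j'}$ sends $x_2(q')$ to $x_2(\beta q')$. As a map of placed rays it does not move the last non-zero letter, so it does not move the root. Its radius is independent of $J'$, so we may let $J'$ tend to infinity. This shows that $U'$ is full at $(d'm_2e,k')$.

By \ref{F1}, $\Pi_2d'm_2e\subseteq U'$. This set is disjoint from $Zm_1e$. Hence $\Pi_2d'\subseteq Z_W\subseteq\lambda(Wd)$, as required.
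\end{proof}

By Proposition~\ref{prop:charts} and compactness, we may partition $\CC_{n,r}$ into the cones of finitely many charts. Denote their prefixes by $u_1,\dots,u_m$ and their sets of pasts by $\Pi_1,\dots,\Pi_m$. Put $E(u_iz)=\Pi_iz$. For a ray this is a set of lines, and for a placed ray it is a subset of $X^{\Z}$. Proposition~\ref{prop:equiv} gives
\begin{equation}\label{eq:E}
E(\hat hx)=hE(x).
\end{equation}
This holds for rays and all $h\in H$, and also for placed rays and all $h\in H\cap\KK_n$.

\subsection{Counting pasts}

\begin{lemma}\label{lem:single}
Each $\Pi_i$ consists of a single past $\pi_i$.
\end{lemma}

\begin{proof}
Suppose that $\pi,\pi'\in\Pi_1$ are distinct, and let $W$ be a clopen set containing $\pi$ but not $\pi'$. Work in the first chart, and choose $\theta$ and $q$ with $\theta(q)\ne q$. Given $l$, let $g=\theta^{WX^l}_{0,j}$ with $j$ large. For $d\in X^l$ put $x_d=u_1\,d\,q\,t_{[0,\infty)}$.

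The images under $g$ of $\pi\,d\,q\,t_{[0,\infty)}$ and $\pi'd\,q\,t_{[0,\infty)}$ differ within the displayed state, and continue with $t_{[0,\infty)}$. Both lie in $E(\hat gx_d)$. Therefore $\hat gx_d=u_iz$ for some $i$ and some suffix $z$ of $q\,t_{[0,\infty)}$. As $t$ is periodic, the number of such rays is bounded independently of $l$. But $\hat g$ is injective and there are $n^l$ rays $x_d$, a contradiction.
\end{proof}

From now on we regard $E(x)$ as a single line or sequence.

\begin{lemma}\label{lem:periodic}
Each $\pi_i$ is eventually periodic.
\end{lemma}

\begin{proof}
We treat $\pi_1$, and work in the first chart. Call the words $q\,t_{[k,k+N+1]}$ \emph{special}. The group $\Alt(A[k,k+N+1])$ is exact at $u_10^\infty$, and so fixes this ray, by condition (a) for a chart. By \eqref{eq:E} it fixes $\pi_10^\infty$. Thus $\pi_1$ contains no special word.

Let $\pi^{(k)}$ be $\pi_1$ with its last $k\ell$ letters removed, and put $y_k=\pi^{(k)}\,q\,t_{[-k,\infty)}$. The sequence $y_0$ lies in the image of $E$. An involution $\eta$ as in the proof of Lemma~\ref{lem:full}, with a suitable window and a large $j$, sends $y_k$ to $y_{k+1}$; it acts nowhere else, because $\pi_1$ contains no special word. So every $y_k$ lies in the image of $E$.

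Hence there is an $i$ such that $y_k=\pi_iz_k$ for infinitely many $k$. Each $y_k$ contains exactly one special word. If $\pi_i$ contains it, then its distance from the end of $\pi_i$ does not depend on $k$. So in any case $\pi_i$ extends beyond $\pi^{(k)}$ by at most $L$ letters, for some $L$ independent of $k$. Therefore $\pi_i$, with its last $L$ letters removed, can be obtained by truncating $\pi_1$ at infinitely many different places. Two equal truncations at different places force $\pi_1$ to be eventually periodic.
\end{proof}

\begin{lemma}\label{lem:count}
We have $m\equiv0\pmod{n-1}$.
\end{lemma}

\begin{proof}
Identify the fibre $E^{-1}(y)$ over $y\in X^{\Z}$ with the set of pairs $(i,c)$ such that $\pi_i=y_{(-\infty,c]}$. Fix a periodic point $p\in X^{\Z}$ on the circle of some $\pi_i$. Consider the sequences $y\ne p$ which agree with $p$ on $(-\infty,0]$, and let $f(y)\geq 1$ be the first position where $y$ and $p$ differ.

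The fibre over $y$ has two parts. One consists of the pairs $(i,c)\in E^{-1}(p)$ with $c<f(y)$. The other consists of pairs with $\pi_i$ not periodic; let $\nu(y)\le m$ be its size. There is an $L$ such that $\nu(y)$ depends only on $y_{(-\infty,f(y)+L]}$. Let $\varphi(y)$ be the number of pairs $(i,c)\in E^{-1}(p)$ with $0\le c<f(y)$. We claim that $\varphi(y)+\nu(y)$ is independent of $y$.

Take two such sequences $y$ and $y'$. Let $a=p_0$, and let $a'\ne a$ be another letter. Changing the sequences far to the right, we may assume that
\[
y=p_{(-\infty,0]}\,d\,a\,a'a'\cdots,\qquad y'=p_{(-\infty,0]}\,d'a\,a'a'\cdots,
\]
where $d,d'\in X^l$ and $l$ is large. Occurrences of the words of $D=\{a\,w\,a\,(a')^{l+1}\mid w\in X^l\}$ never overlap, and none of these words occurs in $p$. So there is an involution $g\in\Alt(D)\le H$ with $gp=p$ and $gy=y'$.

By \eqref{eq:E}, $\hat g$ is an involution of $E^{-1}(p)$ and a bijection $E^{-1}(y)\to E^{-1}(y')$. Since $g$ has finite radius, there is a $K$ such that $\hat g$ changes $c$ by at most $K$, and such that the two maps agree on pairs with $c\le-K$. Let $\mathcal N$ consist of the pairs in $E^{-1}(p)$ with $c\le-2K$, together with their images under $\hat g$. Then $\hat g$ maps $\mathcal N\subseteq E^{-1}(y)$ onto $\mathcal N\subseteq E^{-1}(y')$. The two complements are finite and of equal size, which proves the claim.

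If $E^{-1}(p)$ were non-empty, then $\varphi$ would be unbounded, as this fibre is invariant under translation by the period of $p$. That contradicts the claim. So no $\pi_i$ is periodic, and $\nu(y)$ is a constant $\nu$.

Replacing a pair $(u_i,\pi_i)$ by the $n$ pairs $(u_ia,\pi_ia)$, $a\in X$, changes neither $E$ nor $m$ modulo $n-1$. We may therefore assume that every $\pi_i$ has the form $\pi^*av$ of Section~\ref{sec:prelim}, with $|v|=L$. If the circle of $p$ has length $l_0$, then there are $l_0(n-1)n^L$ pasts of this form with that circle. Each of them occurs exactly $\nu$ times among the $\pi_i$. Summing over circles gives the result.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lift}]
If $r=n-1$ and $H$ has a finite orbit $F$, then $H\le\OO_n(F)$ lifts by Proposition~\ref{prop:natural}.

Conversely, suppose that $H$ lifts. By Lemma~\ref{lem:periodic}, the pasts $\pi_1,\dots,\pi_m$ determine a finite non-empty set of circles. This is the set of left tails of the lines in the image of $E$, so it is $H$-invariant by \eqref{eq:E}. Moreover $r\equiv m\equiv0\pmod{n-1}$ by Lemma~\ref{lem:count}. Hence $r=n-1$.
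\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:lift}]
The group $\LL_n$ preserves the lengths of circles, which gives (a). Part (b) is immediate. If a finite index subgroup of $\OO_{n,r}$ lifts, then $r=n-1$ and $\OO_n$ has a finite orbit on circles. This contradicts Lemma~\ref{lem:2trans}.
\end{proof}

\section{Embeddings}\label{sec:embed}

Let $\Gamma$ be a finite strongly connected directed graph which is not a cycle, with adjacency matrix $B$. Let $Y$ be a non-empty clopen set of infinite paths in $\Gamma$. Write $[[\Gamma|Y]]$ for the group of homeomorphisms of $Y$ which are locally prefix replacements. Let $H_0(\Gamma)$ be the abelian group generated by the vertices, subject to the relations $[v]=\sum_w B_{vw}[w]$. The cone of a finite path has the class of its terminal vertex, and this defines $[Y]\in H_0(\Gamma)$.

We use the following form of Matsumoto's classification theorem \cite[Theorem 6.2]{Matui}. Suppose that $\det(I-B_1)=\det(I-B_2)$, and that some isomorphism $H_0(\Gamma_1)\to H_0(\Gamma_2)$ sends $[Y_1]$ to $[Y_2]$. Then the associated groupoids restricted to $Y_1$ and $Y_2$ are isomorphic. In particular, a homeomorphism $Y_1\to Y_2$ conjugates $[[\Gamma_1|Y_1]]$ to $[[\Gamma_2|Y_2]]$. The group $G_{n,r}$ arises from one vertex with $n$ loops. Its invariants are the determinant $1-n$ and the class $r\in\Z/(n-1)\Z$.

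\begin{proof}[Proof of Theorem~\ref{thm:embed}]
The semidirect product decomposition is Proposition~\ref{prop:natural} with $n=2$. Maximality for $|F|=1$ follows from Lemma~\ref{lem:2trans}. It remains to construct the embedding.

Identify $\CC_{2,1}$ with $X_2^{\N}$. Let $\mathcal P$ be the set of periodic rays whose circle lies in $F$, and put $f=|\mathcal P|$. Let $\Omega$ be the set of rays with a suffix in $\mathcal P$. This is a dense set, invariant under $\Aut(V)_F$. Each element of $\Omega\setminus\mathcal P$ is uniquely of the form $wap$, where $w$ is a word, $p\in\mathcal P$, and $a$ is the unique letter with $ap\notin\mathcal P$.

Define a graph $\Gamma$ with vertices $o,v_1,v_2$ and the following edges:
\begin{itemize}
\item two loops $0,1$ at $o$, and an edge $\iota$ from $v_1$ to $o$;
\item for each $p\in\mathcal P$, an edge $\tau_p$ from $o$ to $v_1$ and a loop $\rho_p$ at $v_1$;
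\item \emph{idle} edges, namely $n+1$ further loops at $v_1$, two loops at $v_2$, and one edge in each direction between $v_1$ and $v_2$.
\end{itemize}
Then
\[
B=\begin{pmatrix}2&f&0\\1&n+1+f&1\\0&1&2\end{pmatrix},\qquad \det(I-B)=1-n .
\]
The relations in $H_0(\Gamma)$ reduce to $[o]=-f[v_1]$, $[v_2]=-[v_1]$ and $(n-1)[v_1]=0$. Let $Y$ be the set of infinite paths beginning with one of $r$ chosen idle loops at $v_1$. Then $[Y]=r[v_1]$, so we may identify $Y$ with $\CC_{n,r}$ and $[[\Gamma|Y]]$ with $G_{n,r}$.

Encode $p\in\mathcal P$ by the path $\rho_p$, and $wap\in\Omega\setminus\mathcal P$ by the path $\iota w\tau_p$. Every path in $Y$ decomposes uniquely into idle edges, codes of elements of $\Omega$, and possibly a final segment $\iota z$ with $z\in X_2^{\N}$. For $h\in\Aut(V)_F$, let $\Phi(h)$ fix the idle edges, replace the code of each $x$ by the code of $hx$, and replace $\iota z$ by $\iota\,h(z)$. Then $\Phi$ is an action on $Y$.

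We show that $\Phi(h)$ is local. Let $w_1$ be long enough that $h(w_1z)=w_1'\lambda(z,q)$, where $q$ is the core state forced by the last letters of $w_1$. Core states are injective, so only finitely many rays are sent into $\mathcal P$ by some core state. Hence there is a $c$ such that $\lambda(w_2ap,q)\notin\mathcal P$ whenever $|w_2|\ge c$ and $ap\notin\mathcal P$. The code of $h(w_1w_2ap)$ is then $\iota w_1'$ followed by a path which depends only on $q$, $w_2$ and $p$. It follows that $\Phi(h)$ is continuous, and hence is a homeomorphism.

It also follows that, for every sufficiently long path $\zeta$, there is a map $\psi_\zeta$ with
\[
\Phi(h)(\alpha\zeta z)=\alpha'\psi_\zeta(z)
\]
for all paths $\alpha\zeta z\in Y$, where $\alpha'$ depends only on $\alpha\zeta$. Indeed, if $\zeta$ visits $v_1$ or $v_2$ we cut it there. Otherwise it is a word in the loops at $o$, and the previous paragraph applies. So $\Phi(h)$ conjugates a prefix replacement $\alpha\zeta z\mapsto\beta\zeta z$ to the prefix replacement $\alpha'z'\mapsto\beta'z'$, restricted to an open set. The same is true of $\Phi(h^{-1})$. Therefore $\Phi(h)$ normalises $G_{n,r}$, and $\Phi$ is a homomorphism into $\BB_{n,r}$.

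Finally, suppose that $\Phi(h)\in G_{n,r}$. Let $x\in\Omega$, and let $\chi$ and $\chi'$ be the codes of $x$ and $hx$. A path in $Y$ ending in $\chi\chi\cdots$ is sent to one ending in $\chi'\chi'\cdots$, and these two paths must have a common suffix. Both $\chi$ and $\chi'$ are first return paths at $v_1$, so $\chi=\chi'$. Thus $h$ fixes the dense set $\Omega$ pointwise, and $h$ is trivial.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Barrington} D.~A. Barrington, \emph{Bounded-width polynomial-size branching programs recognize exactly those languages in $NC^1$}, J. Comput. System Sci. 38 (1989), 150--164.

\bibitem{BBCO} J.~Belk, C.~Bleak, P.~J. Cameron and F.~Olukoya, \emph{Automorphisms of shift spaces and the Higman--Thompson groups: the two-sided case}, arXiv:2006.01466.

\bibitem{BST} I.~Benjamini, O.~Schramm and \'A.~Tim\'ar, \emph{On the separation profile of infinite graphs}, Groups Geom. Dyn. 6 (2012), 639--658.

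\bibitem{BCMNO} C.~Bleak, P.~Cameron, Y.~Maissel, A.~Navas and F.~Olukoya, \emph{The further chameleon groups of Richard Thompson and Graham Higman: automorphisms via dynamics for the Higman groups $G_{n,r}$}, arXiv:1605.09302.

\bibitem{BC} M.~Boyle and S.~Chuysurichay, \emph{The mapping class group of a shift of finite type}, arXiv:1704.03916.

\bibitem{BK} M.~Boyle and W.~Krieger, \emph{Periodic points and automorphisms of the shift}, Trans. Amer. Math. Soc. 302 (1987), 125--149.

\bibitem{BLR} M.~Boyle, D.~Lind and D.~Rudolph, \emph{The automorphism group of a shift of finite type}, Trans. Amer. Math. Soc. 306 (1988), 71--114.

\bibitem{Hedlund} G.~A. Hedlund, \emph{Endomorphisms and automorphisms of the shift dynamical system}, Math. Systems Theory 3 (1969), 320--375.

\bibitem{KR} K.~H. Kim and F.~W. Roush, \emph{On the automorphism groups of subshifts}, Pure Math. Appl. Ser. B 1 (1990), 203--230.

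\bibitem{MatteBon} N.~Matte Bon, \emph{Rigidity properties of full groups of pseudogroups over the Cantor set}, arXiv:1801.10133.

\bibitem{Matui} H.~Matui, \emph{Topological full groups of one-sided shifts of finite type}, J. Reine Angew. Math. 705 (2015), 35--84.

\bibitem{Ol} F.~Olukoya, \emph{Automorphisms of the two-sided shift and the Higman--Thompson groups III: extensions}, arXiv:2407.18720.

\bibitem{Salo} V.~Salo, \emph{Veelike actions and the MCG of a mixing SFT}, preprint, 2021.

\end{thebibliography}

\end{document}
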